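\documentclass[aps,prb]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{First-order spin-flop transition of the two-dimensional anisotropic Heisenberg antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical XXZ antiferromagnet on the square lattice, in a field along the easy axis, is analyzed by a low-temperature expansion about its degenerate ground states at the spin-flop field. The degeneracy survives in the harmonic approximation, and the next order merely shifts the field. In third order, a free-energy barrier separates the antiferromagnetic and spin-flop states for every anisotropy $0<\Delta<1$. Its sign is established by analytic bounds on the lattice sums. The two phases therefore meet at a first-order transition at sufficiently low temperatures, and the disordered strip inferred from simulations does not reach $T=0$. The transition field, latent heat, correlation length, and interface tension are obtained to leading order.
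\end{abstract}

\maketitle

%-----------------------------------------------------------------------------%
\section{Introduction}
How the N\'eel order of a two-dimensional easy-axis antiferromagnet gives way to spin-flop order in a longitudinal field has been debated for more than forty years.\cite{lb,hsl,zls,pv,hws} The standard example is the classical XXZ model,
\begin{equation}
 \label{Ham}
 \mathcal{H}=J\sum_{(i,j)}\left[\Delta(S_i^xS_j^x+S_i^yS_j^y)+S_i^zS_j^z\right]-H\sum_iS_i^z ,
\end{equation}
with unit spins on a square lattice, nearest-neighbor exchange $J>0$, and $0<\Delta<1$. It has a long-range ordered antiferromagnetic (AF) phase and, at higher fields, an algebraically ordered spin-flop (SF) phase.

Three possibilities have been considered for the low-temperature region between them: (a) a disordered strip which closes only at a bicritical point at $T=0$; (b) a line of first-order transitions; and (c) a biconical phase with both types of order.

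Holtschneider, Selke, and Leidl\cite{hsl} found Monte Carlo evidence for a disordered strip down to $k_BT/J\approx0.33$ at $\Delta=4/5$. Zhou, Landau, and Schulthess\cite{zls} went down to $k_BT/J=0.1$. They described their data by the O(3) nonlinear $\sigma$ model with a quadratic anisotropy,\cite{np} and concluded in favor of (a). Holtschneider, Wessel, and Selke\cite{hws} then noticed that a continuum of biconical ground states joins the AF and SF states. They traced the strip to $k_BT/J\approx0.255$ and left open the choice between (a) and (c). Subsequent work has mostly adopted a multicritical point hidden at $T=0$.\cite{later}

Pelissetto and Vicari\cite{pv} argued for (b), since the O(3) fixed point has infinitely many relevant perturbations and the order parameter jumps at $T=0$. They did not compute the sign or size of those perturbations. Moreover, the jump is not decisive, because the biconical states bridge it at no cost in energy. What is needed is the free energy along the family of ground states, as in other problems of order by disorder.\cite{obd}

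In this article, we determine the form of that free energy up to order $T^3$, the first order at which the question is decided. The result is (b), for all $0<\Delta<1$. The magnetization jumps at
\begin{equation}
 \label{Ht}
 H_t=4J\sqrt{1-\Delta^2}+\nu_0\,\frac{\sqrt{1-\Delta^2}}{2\Delta^2}\,\frac{(k_BT)^2}{J}+O(T^3),
 \qquad \nu_0=0.203(2),
\end{equation}
and the coexisting states are separated by a barrier of $b(1-\Delta)^2(k_BT)^3/(8\Delta^4J^2)$ per site, where $b>0.03$ is independent of $\Delta$. The method is a systematic asymptotic expansion, not a constructive proof of phase coexistence. Within the expansion, the bound on $b$ follows from inequalities.

We begin with the ground states. Section \ref{sec_form} reduces the free energy to the two numbers $\nu_0$ and $b$. They are expressed as lattice sums in Sec.~\ref{sec_exp} and bounded in Sec.~\ref{sec_sign}. Section \ref{sec_tr} treats the transition, and the last section compares the results with published simulations.

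%-----------------------------------------------------------------------------%
\section{Ground states and quantities of interest}
Let $\cosh\eta=1/\Delta$, so that the spin-flop field at $T=0$ is $H_{c1}=4J\tanh\eta$. We write the spins on sublattice $A$ (upper signs) and $B$ (lower signs) as
\begin{equation}
 \mathbf{S}=\pm\frac{\big(\cos\phi,\ \sin\phi,\ \sinh(y\pm\eta/2)\big)}{\cosh(y\pm\eta/2)} .
\end{equation}
If the Zeeman energy of each spin is shared among its four bonds, the energy of a bond at $H=H_{c1}$ is
\begin{equation}
 \label{bond}
 -J+J\Delta\,\frac{\cosh(y-y')-\cos(\phi-\phi')}{\cosh(y+\eta/2)\cosh(y'-\eta/2)} ,
\end{equation}
where the primes refer to $B$. This is a classical counterpart of a known rewriting of the quantum XXZ ferromagnet.\cite{asw}

Every configuration with constant $(y,\phi)$ is thus a ground state, which is the degeneracy found in Ref.~\onlinecite{hws}. The magnetization per site is
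\begin{equation}
 \label{m}
 m(y)=\frac{\sinh\eta}{\cosh2y+\cosh\eta}.
\end{equation}
It vanishes in the two AF states, $y=\pm\infty$. It reaches $m_0=\sqrt{(1-\Delta)/(1+\Delta)}$ in the SF states, $y=0$. The remaining states are biconical.

Temperature and field will be measured by $g$ and $\nu$, where
\begin{equation}
 \label{gnu}
 g=\frac{k_BT}{2J\Delta},\qquad H-H_{c1}=\nu g\,k_BT\sinh\eta .
\end{equation}
We seek the free energy $U$ of the fluctuations about a given ground state, per pair of sites and in units of $k_BT$. It is defined on a large periodic lattice, with the uniform mode fixed by a constraint.\cite{has} The Jacobian accompanying the constraint is not extensive and drops out of $U$.

%-----------------------------------------------------------------------------%
\section{The free energy near the spin-flop field}\label{sec_form}
Introduce $v=e^{y+i\phi}$ and the Hermitian forms $Q_{A,B}(v)=e^{\mp\eta/2}+e^{\pm\eta/2}|v|^2$. Up to its constant, the bond energy (\ref{bond}) is $2J\Delta|v-v'|^2/[Q_A(v)Q_B(v')]$, and the element of solid angle is $4d^2v/Q^2$. On sublattice $A$ one has $S^z\sinh\eta=\cosh\eta-Q_B/Q_A$. On $B$ the two forms are interchanged.

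These expressions keep their form under a M\"obius map $v=(k_1w+k_2)/(k_3w+k_4)$ of unit determinant, provided each $Q$ is multiplied by $|k_3w+k_4|^2$. The determinants $\det Q_A=\det Q_B=1$ and $\det(Q_A+Q_B)=2+2/\Delta$ are invariant.

The map has three complex parameters. We use one to move the chosen ground state to $w=0$, and one to make the linear terms of $\ln Q_A$ and $\ln Q_B$ opposite. The third makes their coefficients real and sets $Q_A(0)Q_B(0)=1$. Then $Q_{A,B}=P_{A,B}/\sqrt{\tau_{A,B}}$, with
\begin{equation}
 P_A=|1+aw|^2+\tau_A|w|^2,\qquad P_B=|1-aw|^2+\tau_B|w|^2 .
\end{equation}
With $\alpha=4a^2$, the invariants and the expression for $S^z$ give
\begin{equation}
 \label{phys}
 \tau_A\tau_B=1,\qquad \tau_A+\tau_B=2/\Delta-\alpha,\qquad \alpha=2m\sinh\eta .
\end{equation}
Apart from a factor common to all ground states, the Boltzmann weight is $e^{-\mathcal S}\prod_id^2w_i$, where
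\begin{equation}
 \label{S}
 \mathcal S=\frac1g\sum_{(i,j)}\frac{|w_i-w_j|^2}{P_i(w_i)P_j(w_j)}
 +\sum_i\left[2\ln P_i(w_i)+\nu g\,\tau_i\frac{P_{\bar\imath}(w_i)}{P_i(w_i)}\right].
\end{equation}
Here $P_i$ and $\tau_i$ belong to the sublattice of site $i$, and $P_{\bar\imath}$ to the other one. No approximation has been made so far.

We impose $\sum_iw_i=0$ and expand, with $w$ of order $\sqrt g$. The Gaussian part of Eq.~(\ref{S}) does not contain $a$, $\tau_A$, or $\tau_B$. Hence harmonic fluctuations select no ground state, and
\begin{equation}
 U=\text{const}+gU_1+g^2U_2+\dots
\end{equation}

For the moment, regard $a$, $\tau_A$, and $\tau_B$ as independent. Each $U_k$ is a polynomial in them, restricted by three symmetries. It is even in $a$, by $w\to-w$. It is symmetric in $\tau_A$ and $\tau_B$, by a lattice translation. Finally, $\mathcal S$ is unchanged by $(w,a,\tau,g)\to(\lambda w,a/\lambda,\tau/\lambda^2,\lambda^2g)$, so that $U_k$ is homogeneous of degree $k$ in $(\alpha,\tau_A,\tau_B)$.

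Thus $U_1$ is a combination of $\alpha$ and $\tau_A+\tau_B$, while $U_2$ is a quadratic form in these two quantities plus a multiple of $\tau_A\tau_B$. Inserting Eq.~(\ref{phys}), we find that $U_1$ is \textit{linear} and $U_2$ is \textit{quadratic} in the magnetization:
\begin{equation}
 \label{poly}
 U_1=\text{const}+(\nu_0-\nu)\,\alpha,\qquad
 U_2\big|_{\nu=\nu_0}=\text{const}+b'\alpha/\Delta-b\,\alpha^2 .
\end{equation}
The numbers $\nu_0$, $b'$, and $b$ do not depend on $\Delta$. At $\nu=\nu_0$ the degeneracy is restored in order $g$, and $b'$ shifts the field once more. The sign of $b$ decides between (b) and (c), while (a) would require $b=0$.

Infrared logarithms come from lines of small wave number, which act on the rest of a diagram as a shift of the ground state. In $U_2$ they multiply derivatives of $U_1$, and so they vanish at $\nu=\nu_0$, as they do in the isotropic model.\cite{ir} We verify this explicitly for $b$ below.

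The leading coefficients in Eq.~(\ref{poly}), $\nu_0-\nu$ and $-b$, are the values of the homogeneous polynomials at $(\alpha,\tau_A,\tau_B)=(1,-1,0)$. This point is unphysical and serves only to evaluate them. There, the variable $w/(1-w/2)$, again called $w$, turns Eq.~(\ref{S}) into
\begin{equation}
 \label{aux}
 \mathcal S=\sum_{i\in A}\left[\frac{1}{gX_i}\sum_{j}|w_i-w_j|^2+2\ln X_i-\frac{\nu g}{X_i}\right],
 \qquad X_i=1+w_i+w_i^*,
\end{equation}
where $j$ runs over the four neighbors of $i$.

The constraint may be imposed in any convenient variable. Changing it displaces the uniform mode by $O(g)$, and changes $U$ by this displacement times the gradient of $U$. That gradient is $O(g)$ in general. At $\nu=\nu_0$ it is $O(g^2)$, since scaling gives $U_1=(\nu_0-\nu)/X$ in a uniform background $X$. Neither $\nu_0$ nor $b$ is affected.

%-----------------------------------------------------------------------------%
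\section{Anharmonic fluctuations}\label{sec_exp}
The $B$ sites form a square lattice with one $A$ site in each plaquette. Let $M$ be the mean of $1+w_j$ over the four corners, $X_0=M+M^*-1$, and $W=\sum_j|1+w_j-M|^2$. In Eq.~(\ref{aux}) the integral over $\text{Im}\,w_i$ is Gaussian, and that over $X_i$ is
$\int_0^\infty dX\,X^{-3/2}e^{-(X+R^2/X)/g}=\sqrt{\pi g}\,e^{-2R/g}/R$.
Each plaquette therefore contributes
\begin{equation}
 \label{plaq}
 2(R-X_0)/g+\ln R,\qquad R^2=X_0^2+W-\nu g^2 .
\end{equation}

Put $1+w=e^{\epsilon\psi}$ with $\epsilon=\sqrt g$, and impose $\sum\psi=0$. We label the corners by $\chi_1,\chi_2=\pm1$, set $\chi_3=\chi_1\chi_2$, and write
\begin{equation}
 \psi=\mu+\tfrac12\sum_{j=1}^3\chi_jp_j,\qquad s=\sum_j|p_j|^2,\qquad \rho=\sum_jp_j^2 .
\end{equation}
Let $\theta_j=\tanh(\epsilon p_j/2)$, and let $(j,k,l)$ be cyclic. Expanding the product $\prod_j(1+\chi_j\theta_j)$ gives $M=e^{\epsilon\mu}E$ and $W=g|M|^2\hat s$, where
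\begin{equation}
 E=(1+\theta_1\theta_2\theta_3)\prod_j\cosh\frac{\epsilon p_j}{2},\qquad
 \hat s=\frac4g\sum_j\left|\frac{\theta_j+\theta_k\theta_l}{1+\theta_1\theta_2\theta_3}\right|^2
 =\sum_j\Big|p_j+\frac\epsilon2p_kp_l-\frac{\epsilon^2}{12}p_j^3+\dots\Big|^2 .
\end{equation}
With $u=|1-1/M|^2$ one has $X_0=|M|^2(1-u)$. Including the Jacobian, Eq.~(\ref{plaq}) becomes
\begin{align}
 \frac{\hat s}{1-u}+\ln(1-u)+\ln|E|^2
 &+\frac{g}{|M|^2}\left[\frac{\hat s}{2(1-u)^2}-\frac{\hat s^2}{4(1-u)^3}-\frac{\nu}{1-u}\right]\nonumber\\
 &+g^2\left[\frac{s^3}{8}-\frac{s^2}{4}+\frac\nu2(s-1)\right]+O(\epsilon^5).
\end{align}

We write this as $s+\sum_k\epsilon^kV_k$, using $1-1/M=\epsilon\mu+\epsilon^2(\rho/8-\mu^2/2)+\dots$ and the abbreviations
\begin{equation}
 K=\sum_jp_j^*p_kp_l,\qquad
 s_4=\sum_j\Big[\tfrac14|p_kp_l|^2-\tfrac1{12}(p_j^*p_j^3+\text{c.c.})\Big],\qquad
 f=\frac s2-\frac{s^2}4-\nu .
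\end{equation}
The vertices are
\begin{align}
 V_1&=\tfrac12(K+K^*),\\
 V_2&=s_4+\tfrac18(\rho+\rho^*)+f+|\mu|^2(s-1),\\
 V_3&\simeq\Big(\frac{1-s}2+|\mu|^2\Big)V_1
 +\Big\{\mu^*\Big[\Big(\frac\rho8-\frac{\mu^2}2\Big)(s-1)-f\Big]-\frac1{24}\sum_jp_j^3p_k^*p_l^*+\text{c.c.}\Big\},\\
 V_4&\simeq\frac1{144}\sum_j|p_j|^6+\Big[\frac{1-s}2s_4-\frac{V_1^2}4\Big]+\Big[\frac{s^3}8-\frac{s^2}4\Big]+\frac{|\rho|^2(s-1)}{64}\nonumber\\
 &\quad+|\mu|^2\big(s_4+f+s-\tfrac34s^2-\nu\big)+|\mu|^4\big(s-\tfrac12\big).\label{V4}
\end{align}
In $V_3$ we omitted terms in which the powers of $\psi$ and $\psi^*$ differ by three, since they cannot be contracted with $V_1$. In $V_4$ we omitted terms of zero average. The cumulant expansion reads
\begin{align}
 U_1&=\langle V_2\rangle-\tfrac12\langle V_1V_1\rangle,\\
 U_2&=\langle V_4\rangle-\langle V_1V_3\rangle-\tfrac12\langle V_2V_2\rangle+\tfrac12\langle V_1V_1V_2\rangle-\tfrac1{24}\langle V_1V_1V_1V_1\rangle .\label{cum}
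\end{align}
A bracket of several vertices denotes their connected Gaussian average, with all but one summed over the plaquettes.

The propagator is $\langle\psi_x\psi_{x'}^*\rangle=\text{const}-D(x-x')$, where $D$ is the potential kernel of the original lattice, normalized to $D(1,0)=1/4$. For plaquettes displaced by a vector $n$ of the $B$ lattice, define
\begin{equation}
 C_{jl}(n)=\langle p_j(0)p_l^*(n)\rangle,\qquad h_l(n)=\langle\mu(0)p_l^*(n)\rangle,\qquad
 \Lambda-d(n)=\langle\mu(0)\mu^*(n)\rangle,
\end{equation}
with $d(0)=0$. Only $\Lambda$ diverges with the size of the lattice. At large distances $C\sim|n|^{-2}$, $h\sim|n|^{-1}$, and $d\sim\ln|n|$, so that all sums below converge.

By symmetry, $\mu$ and the three $p_j$ of one plaquette are independent. The variances of the $p_j$ are
\begin{equation}
 \sigma_1=\sigma_2=1-2/\pi,\qquad\sigma_3=4/\pi-1 ,
\end{equation}
and they add up to one. We shall need $e_2=\sum_{j<k}\sigma_j\sigma_k=0.330625$ and $c_3=\sum_j\sigma_j^3=0.116365$.

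The Gaussian weight is $\exp(-\sum|p_j|^2)$, restricted to the subspace of those $p$ which derive from a field $\psi$. Hence $C$ is the orthogonal projector on that subspace. In particular, its rows $C_j$ obey
\begin{equation}
 \label{sumrule}
 \sum_n|C_j(n)|^2=\sigma_j .
\end{equation}
For three-component vectors we use the symmetric product $(x\circ x')_j=x_kx'_l+x_lx'_k$. Two kinds of sums occur,
\begin{equation}
 \Pi=\sum_nC_1\cdot(C_2\circ C_3),\qquad t_j=\sum_nh\cdot(C_j\circ C_j),
\end{equation}
and we set $t=\sum_jt_j$. The summand of $\Pi$ is the permanent of $C(n)$. With colons denoting normal ordering, Wick's theorem gives $\langle KK^*\rangle=3\Pi$ and $\langle K^*\,{:}\mu|p_j|^2{:}\rangle=\langle K^*\mu^*p_j^2\rangle=t_j$. Since $\langle V_2\rangle=3e_2/4-\nu$, we obtain
\begin{equation}
 \label{nu0}
 \nu_0=\tfrac34(e_2-\Pi).
\end{equation}

Two identities will be useful. Let $\psi^*L\psi$ be the Gaussian action. The sum of $2\,{:}\mu s{:}+K$ over all plaquettes equals $\sum_x{:}\psi_x^2(L\psi^*)_x{:}$. Its contraction with a normal-ordered cubic $O$ is therefore $\sum_x\langle\psi_x^2\,\partial O/\partial\psi_x\rangle$, and this derivative replaces $p_j$ by $2\mu p_j+p_kp_l$. The choices $O=K^*$ and $O={:}\mu^*s{:}$ give $2t+3\Pi=e_2$ and $2\langle{:}\mu s{:}\,{:}\mu^*s{:}\rangle+t=2\Lambda$. Equivalently,
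\begin{equation}
 \label{id}
 t=\tfrac12(e_2-3\Pi),\qquad \sum_{n,j,l}C_{jl}\tilde C_{jl}=-\tfrac12t,
\end{equation}
where $\tilde C_{jl}(n)=h_j(-n)h_l(n)-d(n)C_{jl}(n)$.

We turn to Eq.~(\ref{cum}). The four terms in the first line of Eq.~(\ref{V4}) have the averages $c_3/24$, $-e_2/8$, $(c_3-e_2)/4$, and $c_3/16$. Thus
\begin{equation}
 \langle V_4\rangle=\Lambda^2+\big(\tfrac94e_2-\tfrac12-2\nu\big)\Lambda+\tfrac{17}{48}c_3-\tfrac38e_2 .
\end{equation}
The normal-ordered cubic part of $V_3$ is
\[
 (\Lambda-\tfrac12)V_1+\sum_j\Big[\tfrac14\sigma_j\mu^*p_j^2+(\tfrac12\sigma_j-\Lambda)\,{:}\mu|p_j|^2{:}+\text{c.c.}\Big],
\]
so that
\begin{equation}
 \langle V_1V_3\rangle=\big(\tfrac32\Pi-t\big)\Lambda-\tfrac34\Pi+\tfrac34\sum_j\sigma_jt_j .
\end{equation}
Next, $V_2-\langle V_2\rangle=\Lambda\,{:}s{:}+Y_2+Y_4+Z$, where $Z={:}|\mu|^2s{:}$ and
\begin{align}
 Y_2&=\sum_j\big[\beta_j\,{:}|p_j|^2{:}+\gamma_j(p_j^2+\text{c.c.})\big],\qquad
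 \beta_j=\frac{1-3\sigma_j}4,\quad\gamma_j=\frac{1-2\sigma_j}8,\\
 Y_4&=-\tfrac14\sum_{j\le k}{:}|p_jp_k|^2{:}-\tfrac1{12}\sum_j({:}p_j^*p_j^3{:}+\text{c.c.}).
\end{align}
One has $\langle ZZ\rangle=\sum(\Lambda C_{jl}+\tilde C_{jl})^2$, and an insertion of ${:}s{:}$ counts the lines of a diagram. With Eqs.~(\ref{sumrule}) and (\ref{id}),
\begin{align}
 \langle V_2V_2\rangle&=2\Lambda^2+(3e_2-1-t)\Lambda+\sum\tilde C_{jl}^2+\langle Y_2Y_2\rangle+\langle Y_4Y_4\rangle+2\langle Y_4Z\rangle,\\
 \langle V_1V_1V_2\rangle&=\tfrac92\Pi\Lambda+\langle V_1V_1(Y_2+Y_4+Z)\rangle .
\end{align}

In the sum (\ref{cum}), the terms in $\Lambda^2$ cancel, and those linear in $\Lambda$ add up to $2(\nu_0-\nu)\Lambda$. The divergence disappears exactly at $\nu=\nu_0$, which is a check on the vertices. What remains is
\begin{equation}
 \label{b}
 -b=\tfrac{17}{48}c_3-\tfrac38e_2+\tfrac34\Pi-\tfrac34\sum_j\sigma_jt_j+I_1+I_2+I_3,
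\end{equation}
with
\begin{align}
 I_1&=-\tfrac12\sum\tilde C_{jl}^2-\tfrac12\langle Y_4Y_4\rangle,\\
 I_2&=-\tfrac12\langle Y_2Y_2\rangle+\tfrac12\langle V_1V_1Y_2\rangle-\tfrac1{24}\langle V_1V_1V_1V_1\rangle,\\
 I_3&=\tfrac12\langle V_1V_1(Y_4+Z)\rangle-\langle Y_4Z\rangle .
\end{align}

%-----------------------------------------------------------------------------%
\section{The sign of the barrier}\label{sec_sign}
Only the plaquettes touching the central one are needed explicitly. The required values of the potential kernel are\cite{spitzer}
\begin{gather*}
 D(1,1)=\frac1\pi,\quad D(2,0)=1-\frac2\pi,\quad D(2,1)=\frac2\pi-\frac14,\quad D(2,2)=\frac4{3\pi},\\
 D(3,0)=\frac{17}4-\frac{12}\pi,\quad D(3,1)=\frac{23}{3\pi}-2,\quad D(4,0)=20-\frac{184}{3\pi}.
\end{gather*}
They give
\begin{equation}
 C(1,0)=\begin{pmatrix}-0.09014&0&0\\0&0.21221&-0.15117\\0&0.15117&-0.12207\end{pmatrix},\quad
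 C(1,1)=\begin{pmatrix}-0.03193&-0.09296&0.05822\\-0.09296&-0.03193&0.05822\\-0.05822&-0.05822&0.06385\end{pmatrix},
\end{equation}
as well as $h(1,0)=(-0.13662,0,0)$ and $h(1,1)=(-0.09014,-0.09014,0.04648)$. Each case occurs four times by symmetry, and $h(0)=0$.

From $|x\circ x'|^2=|x|^2|x'|^2+(x\cdot x')^2-2\sum_lx_l^2x_l'^2$ and $(x\cdot x')^2\le3\sum_lx_l^2x_l'^2$, we have
\begin{equation}
 \label{ineq}
 |x\circ x'|^2\le\tfrac43|x|^2|x'|^2,\qquad
 |x\circ x'|^2+\sum_lx_l^2x_l'^2\le\tfrac53|x|^2|x'|^2 .
\end{equation}

Consider first $\Pi$. The nine central plaquettes contribute $0.03608+4(0.004395+0.001463)=0.05951$. Let $\|C\|^2=\sum_{j,l}C_{jl}^2$. By Eq.~(\ref{sumrule}), the sum of $\|C\|^2$ over all other plaquettes is $0.0584$. By fourfold symmetry, none of them has $\|C\|>0.121$. The first inequality (\ref{ineq}) bounds a permanent by $\frac29\|C\|^3$. Hence
\begin{equation}
 \label{Pi}
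 0.0579<\Pi<0.0611 ,
\end{equation}
and Eq.~(\ref{nu0}) gives $0.202<\nu_0<0.205$.

Two bounds on $h$ are needed. Because $D$ is harmonic away from the origin, $h(n)$ is, for $|n|\ge2$, a weighted mean of its values on the eight surrounding plaquettes. It also vanishes at infinity. By the maximum principle,
\begin{equation}
 |h(n)|\le h_*=|h(1,0)|=2/\pi-1/2 .
\end{equation}
Further, $D(x)$ differs from $(2\pi)^{-1}\ln|x|+\text{const}$ by less than $0.018/|x|^2$ for all $x\ne0$.\cite{ks} Now $|h(n)|^2$ is the sum of the squared deviations of $D$ from its mean over the four corners of plaquette $n$, whose center is at distance $r=\sqrt2|n|$. For $|n|\ge2$, each corner value lies within $0.17/(r-1)$ of the asymptotic form at $r$, so that $|h|\le0.34/(r-1)$. Since $\sum_{|n|\ge2}(r-1)^{-4}<1.05$,
\begin{equation}
 \label{h4}
 \sum_n|h|^4<8h_*^4+1.05\,(0.34)^4<0.017 .
\end{equation}

Equations (\ref{sumrule}) and (\ref{ineq}) give $t_3\le(2/\sqrt3)h_*\sigma_3(1-\sigma_3)<0.0314$, while Eqs.~(\ref{id}) and (\ref{Pi}) give $t>0.0736$. Therefore
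\begin{equation}
 \label{st}
 \sum_j\sigma_jt_j=\sigma_1t-(\sigma_1-\sigma_3)t_3>0.0239 .
\end{equation}

Clearly $I_1\le0$. To bound $I_2$, let $\Omega_k$ be the normal-ordered part of degree $k$ of $(\sum V_1)^2$. The fourth cumulant of a normal-ordered cubic is $2\langle\Omega_2^2\rangle+\langle\Omega_4^2\rangle$, because the connected part of $\langle\Omega_6^2\rangle$ is the same ring diagram as $\langle\Omega_2^2\rangle$.\cite{nupe} Take these averages per plaquette, drop $\Omega_4$, and complete the square in $\Omega_2$. This gives
\begin{equation}
 \label{I2}
 I_2\le-\tfrac12\langle Y_2Y_2\rangle+\tfrac12\langle\Omega_2Y_2\rangle-\tfrac1{12}\langle\Omega_2^2\rangle
 \le\tfrac14\langle Y_2Y_2\rangle\le\tfrac14\sum_j\sigma_j(\beta_j^2+4\gamma_j^2)<0.0020 .
\end{equation}
The third step uses $\langle Y_2Y_2\rangle=\sum(\beta_j\beta_l+4\gamma_j\gamma_l)C_{jl}^2$ and Eq.~(\ref{sumrule}).

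For $I_3$, set $p_0=\mu$ and $C_0=h$, and define the vector fields $F_{jk}(n)=C_j(n)\circ C_k(n)$ for $j,k=0,\dots,3$. Let $(F,F')$ be the matrix element of the projector $C$ between two such fields, so that $0\le\|F\|^2\equiv(F,F)\le\sum_n|F(n)|^2$.

A normal-ordered quartic vertex must send two lines to each $V_1$. Contracting $p_jp_k$ with $V_1$ leaves $\frac12p\cdot F_{jk}$, and contracting $p_jp_k^*$ leaves $\frac12(p+p^*)\cdot F_{jk}$. Hence
\begin{equation}
 \langle V_1V_1\,{:}|p_jp_k|^2{:}\rangle=\tfrac32\|F_{jk}\|^2+(F_{jj},F_{kk}),\qquad
 \langle V_1V_1\,{:}p_j^*p_j^3{:}\rangle=\tfrac32\|F_{jj}\|^2 .
\end{equation}
In the following, sums over indices run from 1 to 3, and $F=\sum_jF_{jj}$. We obtain
\begin{align}
 \langle V_1V_1Y_4\rangle&=-\tfrac34\sum_j\|F_{jj}\|^2-\tfrac18\|F\|^2-\tfrac38\sum_{j<k}\|F_{jk}\|^2,\\
 \langle V_1V_1Z\rangle&=\tfrac32\sum_j\|F_{0j}\|^2+(F_{00},F),\\
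 -\langle Y_4Z\rangle&=\sum_{n,j}\Big[\tfrac14|h\circ C_j|^2+\sum_lh_l^2C_{jl}^2\Big].
\end{align}
The Cauchy--Schwarz inequality gives $\sum_j\|F_{jj}\|^2\ge\|F\|^2/3$. For cyclic indices $(F_{jk},C_l)=\Pi$ and $(C_l,C_l)=\sigma_l$, so it also gives $\sum_{j<k}\|F_{jk}\|^2\ge\Pi^2\sum_l\sigma_l^{-1}\ge9\Pi^2$. Finally, $\frac12(F_{00},F)-\frac3{16}\|F\|^2\le\frac13\|F_{00}\|^2$. Using both inequalities (\ref{ineq}) and $\sum_{n\ne0}\|C\|^2=2e_2$, we arrive at
\begin{equation}
 \label{I3}
 I_3\le-\tfrac{27}{16}\Pi^2+\tfrac49\sum_n|h|^4+\tfrac{10}3e_2h_*^2<0.0225 .
\end{equation}

The first two terms of Eq.~(\ref{b}) add up to $-0.08277$. Together with Eqs.~(\ref{Pi}), (\ref{st}), (\ref{I2}), and (\ref{I3}), this yields
\begin{equation}
 \label{sign}
 -b<-0.0827+0.0459-0.0179+0.0020+0.0225<-0.03 .
\end{equation}
The free energy of the ground states is thus a strictly \textit{concave} function of their magnetization.

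%-----------------------------------------------------------------------------%
\section{Transition from the antiferromagnetic to the spin-flop phase}\label{sec_tr}
For slowly varying $(y,\phi)$, the gradient energy follows from Eq.~(\ref{bond}), and the potential per site is $k_BTU/2$. Equations (\ref{gnu}), (\ref{phys}), and (\ref{poly}) give, up to a constant,
\begin{equation}
 \label{F}
 \mathcal F=\int d^2x\left\{\frac{J\Delta\,m}{\sinh\eta}\left[(\nabla y)^2+(\nabla\phi)^2\right]
 +\Gamma\,m(m_0-m)-(H-H_t)\,m\right\}.
\end{equation}
Here $m=m(y)$, the field $H_t$ is that of Eq.~(\ref{Ht}), and
\begin{equation}
 \Gamma=b\,\frac{1-\Delta^2}{2\Delta^4}\,\frac{(k_BT)^3}{J^2}>0 .
\end{equation}
The gradient term is that of the ``sausage'' $\sigma$ model.\cite{foz}

The absolute minima of the potential are the AF states for $H<H_t$ and the SF states for $H>H_t$. Both are locally stable for $|H-H_t|<\Gamma m_0$. A biconical state is never a minimum. Expanding about $m=0$ in the amplitude $\sqrt m\,e^{i\phi}$ gives the transverse correlation length of the AF phase at $H_t$,
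\begin{equation}
 \label{xi}
 \xi=\sqrt{\frac{J\Delta^2}{(1-\Delta)\Gamma}}\propto T^{-3/2}.
\end{equation}
A planar wall between the two phases has the tension
\begin{equation}
 \sigma_w=2\sqrt{\frac{J\Delta\Gamma}{\sinh\eta}}\int_0^\infty dy\,m\sqrt{m_0-m}
 =\sqrt{2J\Delta\Gamma}\;\frac{\tanh(\eta/4)}{\cosh(\eta/2)}\propto T^{3/2}.
\end{equation}

It remains to check that long-wavelength fluctuations do not remove so small a barrier. Choose a length $\ell$ with $g^{-1}\ll\ell\ll g^{-3/2}$. Modes shorter than $\ell$ do not feel the potential, since $\ell\ll\xi$. They also produce all of it to leading order, since the fraction of modes omitted is of order $\ell^{-2}\ll g^2$. Equation (\ref{F}) is therefore the effective Hamiltonian at the scale $\ell$.

Now measure lengths in units of $\xi$, and $H-H_t$ in units of $\Gamma$. Then $\mathcal F/k_BT$ is $1/g$ times a functional independent of temperature, so the saddle-point treatment becomes exact as $T\to0$ at fixed $\Delta$. Further loops give relative corrections of order $g\ln(1/g)$. A piece of wall of length $\xi$ costs $\sigma_w\xi\propto J\gg k_BT$, so that droplets of the other phase are exponentially rare. In the SF phase the stiffness tends to $2J\Delta^2/(1+\Delta)$, far above the Kosterlitz--Thouless value $2k_BT/\pi$, and vortices stay bound.\cite{kt} The mechanism behind scenario (a) needs a flat potential up to lengths exponentially large in $J/k_BT$. It is cut off at the much shorter length $\xi$.

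The transition at $H_t$ is thus direct and of first order. As $T\to0$, the jump of the magnetization tends to $m_0$, and that of the longitudinal staggered magnetization tends to one. The Clausius--Clapeyron relation gives the latent heat per site,
\begin{equation}
 Tm_0\frac{dH_t}{dT}=\nu_0\,\frac{1-\Delta}{\Delta^2}\,\frac{(k_BT)^2}{J},
\end{equation}
to leading order. The AF phase has the larger entropy.

%-----------------------------------------------------------------------------%
\section{Discussion and summary}
We have followed the degeneracy of the square lattice XXZ antiferromagnet at its spin-flop field through three orders in temperature. It is untouched in order $T$, is restored by a shift of the field in order $T^2$, and is lifted in favor of the AF and SF states in order $T^3$. This excludes both a disordered and a biconical intermediate phase at sufficiently low temperatures. It gives a microscopic derivation of the flop line anticipated in Ref.~\onlinecite{pv}, and contradicts the zero-temperature bicritical point of Ref.~\onlinecite{zls}.

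The location of the line can be compared with published data. For $\Delta=4/5$, Eq.~(\ref{Ht}) gives $(H_t-H_{c1})/J=0.0038$ at $k_BT/J=0.2$, and $0.0067$ at $k_BT/J=0.265$. Reference~\onlinecite{zls} reports about $0.0055$ and $0.011$. The differences are $0.21$ and $0.23$ times $(k_BT/J)^3$, consistent with a common cubic correction, which we have not computed.

The weakness of the transition suggests why simulations have looked isotropic. Only a lower bound on $b$ has been established here. For orders of magnitude we take $b\approx0.1$, as suggested by a rough evaluation of Eq.~(\ref{b}) from the nearest plaquettes. For $\Delta=4/5$, Eq.~(\ref{xi}) then gives $\xi\approx100$ at $k_BT/J=0.2$, and $\xi\approx270$ at $k_BT/J=0.1$. At these temperatures the total barrier of a $120\times120$ lattice is below $k_BT$, even before its logarithmic renormalization.\cite{pv} Such a sample explores the whole sphere of ground states, as was observed.\cite{zls} Lowering the temperature at fixed size makes the first-order character \textit{less} visible.

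The expansion does not determine the temperature at which the first-order line ends, or the way in which it joins the Ising and Kosterlitz--Thouless lines. A disordered strip may well exist at the temperatures studied in Refs.~\onlinecite{hsl} and \onlinecite{hws}, but it must close at $T>0$. Locating that point will require lattices much larger than $\xi$. A mathematical proof of coexistence also remains open. It might follow the reflection-positivity treatment of order by disorder,\cite{bck} which would have to be carried two orders beyond the harmonic approximation.

\end{document}
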